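\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\pp}[1]{^{\langle #1 \rangle}}
\DeclareMathOperator{\Tor}{Tor}
\numberwithin{equation}{section}

\title[Decompositions by hyperplane sections]
{Boij-S\"oderberg Coefficients of Linear Resolutions by Hyperplane Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel and Sturgeon characterized the Boij-S\"oderberg coefficients of ideals
with a $d$-linear resolution by means of $O$-sequences and Ferrers hypergraphs.
We give a short proof that is the same in all characteristics and uses no
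generic initial ideals. Apart from basic homological algebra, it needs only
Macaulay's theorem. We also shorten the proofs of their decomposition formulas
for quotients by Ferrers ideals and for certain Gorenstein rings.
\end{abstract}

\maketitle

\section{Introduction}

The Betti table of a graded module over a polynomial ring is, in exactly one
way, a positive combination of a chain of pure diagrams (\cite{ES}, \cite{BS}).
For ideals with a $d$-linear resolution, Nagel and Sturgeon
\cite[Theorem~3.5]{NS} determined which coefficients occur. After
normalization, they are the $O$-sequences $(1,\al_1,\al_2,\ldots)$ with
$\al_1\le d$, and they count the edges of a Ferrers hypergraph by rank. The
Betti tables in question were first classified by Murai \cite{M}, and another
proof is due to Herzog, Sharifan, and Varbaro \cite{HSV}. The aim of this note
is to give a simpler proof of the theorem of Nagel and Sturgeon.

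The three earlier arguments all begin by replacing the ideal with a strongly
stable one. This step requires generic initial ideals, their Borel-fixedness,
a theorem of Bayer-Stillman type, and the Eliahou-Kervaire formula. In positive
characteristic they also use that the generic initial ideal is stable, move it
to characteristic zero, and take a generic initial ideal a second time.

In Section~\ref{sec:linear} we dispense with this reduction. A general
hyperplane section removes one pure summand from the Betti table of $I$. Hence
the coefficients are the successive differences of the dimensions of the
restrictions of $I_d$ to general linear subspaces. For \emph{any} space of
forms these differences are an $O$-sequence. The reason is that their partial
sums are then an $O$-sequence as well, and this is just what is needed to pass
to forms of the next degree. The converse follows from a known lexicographic
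construction, which we verify directly (see Theorem~\ref{thm:main}). We then
obtain the decomposition of the quotient by a Ferrers ideal
\cite[Theorem~3.8]{NS} from the product rule for derivatives.

Section~\ref{sec:Gor} is independent of this. It shortens the proof of the
remaining explicit decomposition in \cite{NS}, which concerns Gorenstein
rings. The symmetry statement \cite[Theorem~4.4]{NS} is already a direct
consequence of uniqueness, and we do not discuss it. Background is collected
in Section~\ref{sec:prelim}.

\section{Pure diagrams, Macaulay's theorem, and monomial ideals}
\label{sec:prelim}

Throughout, $R=K[x_1,\ldots,x_n]$ for an arbitrary field $K$, and modules are
finitely generated and graded. The Betti table $\be(M)$ has entries
$\be_{i,j}=\dim_K \Tor_i^R(M,K)_j$, and we call $i$ the column and $j$ the
degree. The module $M$ has a \emph{$d$-linear resolution} if $\be_{i,j}=0$ for
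$j\ne d+i$.

For integers $d_0<\cdots<d_s$, the \emph{pure diagram} $\pi_{(d_0,\ldots,d_s)}$
has the entry $\prod_{p\ne i}|d_i-d_p|^{-1}$ in position $(i,d_i)$ and zeros
elsewhere. It satisfies the Herzog-K\"uhl equations
\begin{equation}\label{eq:HK}
\sum_{i,j}(-1)^i j^m\be_{i,j}=0\qquad(0\le m<s),
\end{equation}
as does the Betti table of a module of codimension at least $s$. One sets
$\pi_{(d_0,\ldots,d_s)}\le\pi_{(e_0,\ldots,e_r)}$ if $s\ge r$ and $d_i\le e_i$
for $i\le r$. The pure diagrams in each sum below form a chain. So each formula
for a Betti table becomes its Boij-S\"oderberg decomposition once equal
summands are collected and zero terms are dropped.

Given $d$, we write
\[
\kappa_k=k!\,\pi_{(d,d+1,\ldots,d+k)}.
\]
Its entry in position $(i,d+i)$ is $\binom ki$. By the Koszul complex,
$\kappa_k$ is the Betti table of $(R/P)(-d)$ if $P$ is generated by $k$
variables. We will split off such tables using the following observation.

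\begin{lem}\label{lem:add}
Let $0\to A\to B\to C\to0$ be exact. If $A$ has a $d$-linear resolution and $C$
is generated in degree $d$, then $\be(B)=\be(A)+\be(C)$.
\end{lem}

\begin{proof}
The connecting map $\Tor_{i+1}(C,K)\to\Tor_i(A,K)$ is zero, since its source
lives in degrees greater than $d+i$ and its target in degree $d+i$.
\end{proof}

For $k\ge1$, write an integer $b\ge0$ as $b=\sum_{i=1}^k\binom{m_i}{i}$ with
$m_k>\cdots>m_1\ge0$, and put $b\pp{k}=\sum_{i=1}^k\binom{m_i+1}{i+1}$. This is
an increasing function of $b$. An \emph{$O$-sequence} is a sequence of
non-negative integers with $\al_0=1$ and $\al_{k+1}\le\al_k\pp{k}$ for
$k\ge1$. Finite sequences are extended by zeros. Macaulay's theorem
\cite[Theorem~4.2.10]{BH} has two parts:
\begin{itemize}
\item[(M1)] The Hilbert function of a non-zero standard graded $K$-algebra is
an $O$-sequence.
\item[(M2)] Let $(\al_k)$ be an $O$-sequence with $\al_1\le d$. For each $k$,
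there are at least $\al_k$ vectors in $\N^d$ with coordinate sum $k$. Choosing
the $\al_k$ lexicographically smallest ones for every $k$ gives an order ideal
of $\N^d$. In particular, $(\al_k)$ is the Hilbert function of a standard graded
algebra.
\end{itemize}
Adjoining a variable to an algebra replaces its Hilbert function by the
sequence of partial sums. Therefore
\begin{equation}\label{eq:sums}
\text{the partial sums of an $O$-sequence form an $O$-sequence.}
\end{equation}

A \emph{$d$-uniform Ferrers hypergraph} is a finite non-empty order ideal $F$
of $\{1,2,\ldots\}^d$ in the componentwise order. Its \emph{Ferrers ideal}
$I(F)$ is generated by the monomials $x^{(1)}_{i_1}\cdots x^{(d)}_{i_d}$ with
$(i_1,\ldots,i_d)\in F$, in a polynomial ring containing the variables that
occur. We set
\[
\al_k(F)=\#\{(i_1,\ldots,i_d)\in F: i_1+\cdots+i_d=d+k\}.
\]
A monomial ideal is \emph{strongly stable} if it contains $x_ju/x_i$ whenever
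it contains the monomial $u$, $x_i$ divides $u$, and $j<i$. It suffices to check
this for generators $u$ and for $j=i-1$.

\section{Ideals with linear resolutions and their quotients}
\label{sec:linear}

We start with the numbers that will turn out to be the coefficients. In the
next notation and the two propositions following it, $K$ is algebraically
closed.

\begin{notation}
Let $0\ne V\subset R_d$ be a vector space of forms of degree $d\ge0$. For
$0\le k<n$, let $h_k(V)$ be the largest dimension of the restriction of $V$ to a
$(k+1)$-dimensional subspace of $K^n$. By semicontinuity of rank, a general
subspace attains it. Put $h_{-1}(V)=0$ and
\[
\al_k(V)=h_k(V)-h_{k-1}(V)\ge0 .
\]
For linear forms $x,y$, let $V_x$ and $V_{x,y}$ be the images of $V$ in $R/(x)$
and $R/(x,y)$. A general flag attains all the numbers $h_k(V)$ at once. Thus,
for $n\ge2$ and general $x$,
\begin{equation}\label{eq:restrict}
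\al_k(V_x)=\al_k(V)\quad(k\le n-2),\qquad \al_{n-1}(V)=\dim V-\dim V_x .
\end{equation}
\end{notation}

\begin{prop}\label{prop:O}
The sequence $(\al_0(V),\ldots,\al_{n-1}(V))$ is an $O$-sequence with
$\al_1(V)\le d$.
\end{prop}

\begin{proof}
We have $h_0(V)=1$ and $h_1(V)\le d+1$, which settles the case $n\le2$. Let
$n=k+2\ge3$, and use induction on $n+d$. By \eqref{eq:restrict}, only the last
inequality $\al_{k+1}(V)\le\al_k(V)\pp{k}$ needs proof.

Choose a general linear form $x$, and put $W=\{f\in R_{d-1}:xf\in V\}$. The
kernel of $V\to V_x$ is $xW$, so $\dim W=\al_{k+1}(V)$. We may assume $W\ne0$.
Now choose a second general linear form $y$. Multiplication by $x$ embeds $W_y$
into the kernel of $V_y\to V_{x,y}$. Hence
\[
h_k(W)=\dim W_y\le h_k(V)-h_{k-1}(V)=\al_k(V).
\]
By induction, $(\al_i(W))$ is an $O$-sequence. By \eqref{eq:sums}, so is
$(h_i(W))$. Therefore
\[
\al_{k+1}(V)=\dim W=h_{k+1}(W)\le h_k(W)\pp{k}\le\al_k(V)\pp{k}.\qedhere
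\]
\end{proof}

From now on $d\ge1$.

\begin{prop}\label{prop:section}
If $0\ne I\subset R$ is an ideal with a $d$-linear resolution, then
\[
\be(I)=\sum_{k=0}^{n-1}\al_k(I_d)\,\kappa_k .
\]
\end{prop}

\begin{proof}
If $n=1$, then $I=(x_1^d)$ and $\be(I)=\kappa_0$. Let $n\ge2$, let $x$ be a
general linear form, and let $\bar I$ be the image of $I$ in $\bar R=R/(x)$.
With $N=(I:x)/I$, there is an exact sequence of $\bar R$-modules
\[
0\longrightarrow N(-1)\stackrel{x}{\longrightarrow} I/xI\longrightarrow
\bar I\longrightarrow0 .
\]
The module $N$ has finite length because $x$ avoids the non-maximal associated
primes of $R/I$. Its top graded piece thus lies in the socle of $R/I$. This socle
is isomorphic to $\Tor_{n-1}^R(I,K)(n)$, so it is concentrated in degree $d-1$.
On the other hand, $I/xI$ vanishes in degrees less than $d$. It follows that
$N(-1)\cong K(-d)^w$, where $w=\dim I_d-\dim\bar I_d=\al_{n-1}(I_d)$.

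Since $x$ is a non-zerodivisor on $I$ and on $R$, the Betti table of $I$ over
$R$ is that of $I/xI$ over $\bar R$. Lemma~\ref{lem:add}, applied over
$\bar R$, gives
\[
\be^R(I)=\al_{n-1}(I_d)\,\kappa_{n-1}+\be^{\bar R}(\bar I).
\]
In particular, $\bar I$ has a $d$-linear resolution. We conclude by induction
on $n$ and \eqref{eq:restrict}.
\end{proof}

We return to an arbitrary field. For the converse we need the Betti numbers of
two classes of monomial ideals. They are known from \cite{NR} and \cite{EK},
and the method of linear quotients \cite{HT} yields both at once.

\begin{lem}\label{lem:monomial}
\begin{itemize}
\item[(a)] If $F$ is a $d$-uniform Ferrers hypergraph, then
$\be(I(F))=\sum_k\al_k(F)\,\kappa_k$.
\item[(b)] If $I$ is strongly stable and generated in degree $d$, then
$\be(I)=\sum\kappa_{i_d-1}$, summed over the minimal generators
$x_{i_1}\cdots x_{i_d}$, where $i_1\le\cdots\le i_d$.
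\end{itemize}
\end{lem}

\begin{proof}
List the generators in increasing lexicographic order of $(i_1,\ldots,i_d)$.
Let $u$ be one of them, and let $J$ be generated by its predecessors. Let $P$ be
generated by the variables $x_a^{(p)}$ with $1\le p\le d$ and $a<i_p$ in case
(a), and by the variables $x_a$ with $a<i_d$ in case (b).

Replacing $x^{(p)}_{i_p}$ by $x_a^{(p)}$, respectively $x_{i_d}$ by $x_a$, turns
$u$ into a predecessor. So $P\subset J:u$. Conversely, consider the first
position in which a predecessor differs from $u$. Its variable in this position
lies in $P$ and divides it to a higher power than it divides $u$. So $J:u=P$,
and we have an exact sequence
\[
0\longrightarrow J\longrightarrow J+(u)\longrightarrow (R/P)(-d)
\longrightarrow0 .
\]
By induction and Lemma~\ref{lem:add}, adjoining $u$ adds $\kappa_k$ to the Betti
table, where $k$ is the number of variables in $P$. This is $\sum_p i_p-d$ in
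case (a) and $i_d-1$ in case (b).
\end{proof}

We can now prove the main result.

\begin{thm}[{\cite[Theorem~3.5]{NS}}]\label{thm:main}
Let $\al_0,\ldots,\al_v$ be rational numbers, where $v<n$, and let
\[
\be=\sum_{k=0}^v\al_k\,k!\,\pi_{(d,d+1,\ldots,d+k)}.
\]
The following are equivalent:
\begin{itemize}
\item[(a)] Some non-zero ideal of $R$ with a $d$-linear resolution has Betti
table $\be$.
\item[(b)] Some non-zero strongly stable ideal of $R$ generated in degree $d$
has Betti table $\be$.
\item[(c)] There is a $d$-uniform Ferrers hypergraph $F$ such that
$\be(I(F))=\be$, $\al_k(F)=\al_k$ for $k\le v$, and $\al_k(F)=0$ for $k>v$.
\item[(d)] The numbers $\al_0,\ldots,\al_v$ form an $O$-sequence, and
$\al_1\le d$.
\end{itemize}
\end{thm}

\begin{proof}
(a) $\Rightarrow$ (d): Extending $K$ does not change Betti numbers, and the
diagrams $\kappa_k$ are linearly independent. So this follows from
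Propositions~\ref{prop:section} and~\ref{prop:O}.

(d) $\Rightarrow$ (c): Let $L\subset\N^d$ be the order ideal given by (M2).
Take $F=L+(1,\ldots,1)$, and apply Lemma~\ref{lem:monomial}(a).

(c) $\Rightarrow$ (d): The vectors in $F-(1,\ldots,1)$ are the exponents of the
monomials outside a monomial ideal in $d$ variables. Apply (M1).

(d) $\Rightarrow$ (b): With $L$ as above, let $I$ be generated by the distinct
monomials
\[
u_a=x_{1+a_1}\,x_{1+a_1+a_2}\cdots x_{1+a_1+\cdots+a_d},\qquad a\in L .
\]
Exactly $\al_k$ of them have last index $k+1$, and they lie in $R$ because
$v<n$. Suppose that $x_i$, where $i>1$, first occurs in $u_a$ as the $p$-th
factor. Then $x_{i-1}u_a/x_i=u_b$, where $b=a-e_p+e_{p+1}$ if $p<d$, and
$b=a-e_d$ if $p=d$. Here $e_1,\ldots,e_d$ are the unit vectors. In the first
case $b$ is lexicographically smaller than $a$ and has the same coordinate sum.
In the second case $b\le a$ componentwise. In both cases $b\in L$. Thus $I$ is
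strongly stable, and $\be(I)=\be$ by Lemma~\ref{lem:monomial}(b).

(b) $\Rightarrow$ (a): This is clear from the shape of $\be$.
\end{proof}

\begin{rmk}
The statement in \cite{NS} also admits $v=n$. If $\al_n=0$, this adds nothing.
The case $\al_n\ne0$ has to be excluded, since (a) and (b) then fail by the
syzygy theorem, whereas (d) can hold, as for $n=d=1$ and $\al=(1,1)$. The
equivalence of (c) and (d) does not involve $n$.
\end{rmk}

\begin{rmk}
The ingredients have the following sources. Inducting with two general linear
forms is Green's method for proving his hyperplane restriction theorem
\cite{G}; see \cite{GN} for a version of that theorem that does not depend on
the degree. The numbers $h_k(I_d)$ form a column of the sectional matrix of
Bigatti and Robbiano \cite{BR}, who bound its entries and their differences in
characteristic zero using generic initial ideals. Thus the point of
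Proposition~\ref{prop:O} lies in its proof, where \eqref{eq:sums} replaces all
computations with binomial expansions. Proposition~\ref{prop:section} is an
instance of the relation between Betti numbers and generic annihilator numbers
in \cite{CHH}. The hypergraph in (d) $\Rightarrow$ (c) is the one used in
\cite{NS}. The ideal in (d) $\Rightarrow$ (b) is Murai's $d$-linear lexsegment
ideal \cite{M}, and the map $a\mapsto u_a$ appears in \cite{HSV}.
\end{rmk}

We turn to quotient rings. By Theorem~\ref{thm:main}, it is enough to treat
Ferrers ideals.

\begin{notation}
Let $F$ be a $d$-uniform Ferrers hypergraph, and let $F_j$ be its image under
deletion of the $j$-th coordinate. For $S=(i_p)_{p\ne j}\in F_j$, the elements
of $F$ over $S$ are those with $1\le i_j\le n_S$, for some integer $n_S$. Put
$k_S=n_S-d+\sum_{p\ne j}i_p$.
\end{notation}

\begin{thm}[{\cite[Theorem~3.8]{NS}}]\label{thm:quotient}
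If $R$ is the polynomial ring containing $I(F)$, then
\[
\be(R/I(F))=\sum_{j=1}^d\sum_{S\in F_j}n_S\,k_S!\,
\pi_{(0,d,d+1,\ldots,d+k_S)} .
\]
\end{thm}

\begin{proof}
Encode a table by the polynomial $\sum\be_{i,j}z^j$. No information is lost,
as here the degree determines the column. Put $q=1+z$. The entry of
$k!\,\pi_{(0,d,\ldots,d+k)}$ in degree $d+i$ is $\binom ki/(d+i)$, so its
polynomial has derivative $z^{d-1}q^k$. By Lemma~\ref{lem:monomial}(a), the
polynomial of $\be(R/I(F))$ is
\[
1+\sum_k\al_k(F)\,z^dq^k
=1+\sum_{(i_1,\ldots,i_d)\in F}\ \prod_{p=1}^d\bigl(q^{i_p}-q^{i_p-1}\bigr).
\]
Differentiate by the product rule. In the term where the $j$-th factor is
differentiated, the sum over $i_j$ telescopes. The derivative is therefore
\[
\sum_{j=1}^d\sum_{S\in F_j}(q^{n_S}-1)'\prod_{p\ne j}zq^{i_p-1}
=\sum_{j=1}^d\sum_{S\in F_j}n_S\,z^{d-1}q^{k_S}.
\]
So the two tables agree outside position $(0,0)$. By \eqref{eq:HK} with $m=0$,
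they agree there too.
\end{proof}

\begin{rmk}
Differentiating $z^d\sum_k\al_kq^k$ without factoring shows that the total
coefficient of $k!\,\pi_{(0,d,\ldots,d+k)}$ is $(d+k)\al_k-(k+1)\al_{k+1}$. This
is Cook's formula \cite[Theorem~3.6]{C}. See \cite{FMS} for related work.
\end{rmk}

\begin{eg}
For $d=n=3$ and $\al=(1,3,2)$, the proof of Theorem~\ref{thm:main} produces
\[
I=(x_1^3,\ x_1^2x_2,\ x_1x_2^2,\ x_2^3,\ x_1^2x_3,\ x_1x_2x_3)
\]
and $F=\{111,112,121,211,113,122\}$, which is the running example of \cite{NS}.
Here $(h_k(I_3))=(1,4,6)$ and $\be(I)=\kappa_0+3\kappa_1+2\kappa_2$. The
derivative of $z^3(1+3q+2q^2)$ is $z^2(8q+10q^2)$, so
$\be(R/I)=8\,\pi_{(0,3,4)}+20\,\pi_{(0,3,4,5)}$.
\end{eg}

\section{Gorenstein rings with two linear strands}
\label{sec:Gor}

Fix integers $c\ge2$, $t\ge1$, and $s\ge2t$. Put $C=(t+c-1)!/t!$ and
\[
a_i=\binom{c+t-1}{i+t}\binom{t-1+i}{t}=\frac{C}{(t+i)\,(i-1)!\,(c-1-i)!}
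\qquad(0<i<c).
\]
Consider a Gorenstein ring $R/I$ of codimension $c$ whose minimal free
resolution has the terms $G_0=R$, $G_c=R(-s-c)$, and
\[
G_i=R(-t-i)^{a_i}\oplus R(-s+t-i)^{a_{c-i}}\qquad(0<i<c).
\]
For $t=1$, examples come from stacked polytopes (see \cite[Section~5]{NS}). For
$1\le j\le c$, let $\sigma_j=(0,d_1,\ldots,d_{c-1},s+c)$, where $d_i=t+i$ if
$i\le c-j$, and $d_i=s-t+i$ otherwise.

As in \cite{NS}, the proof below rests on a telescoping sum. Comparing
consecutive diagrams makes the binomial identities used there unnecessary, and
\eqref{eq:HK} takes care of the outer columns.

\begin{thm}[{\cite[Theorem~5.4]{NS}}]
One has
\[
\be(R/I)=C(s+1-t)\,[\pi_{\sigma_1}+\pi_{\sigma_c}]
+C(s+1-2t)\sum_{j=2}^{c-1}\pi_{\sigma_j}.
\]
\end{thm}

\begin{proof}
Fix $0<i<c$, and put $r=c-1-i$ and $e=s-2t$. For $j\le r+1$, let $w_j$ be the
entry of $\pi_{\sigma_j}$ in column $i$. It lies in degree $t+i$. For $j\le r$,
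passing from $\sigma_j$ to $\sigma_{j+1}$ moves only $d_{c-j}$, whose distance
from $t+i$ changes from $r+1-j$ to $r+1-j+e$. Hence
$(r+1-j+e)\,w_{j+1}=(r+1-j)\,w_j$, that is,
\[
(e+1)\,w_{j+1}=(r+1-j)\,w_j-(r-j)\,w_{j+1}.
\]
Summation gives $(e+1)(w_2+\cdots+w_{r+1})=rw_1$. So the summands with
$j\le c-i$ contribute
\[
C(s+1-t+r)\,w_1=\frac{C\,(s+c-t-i)}{(t+i)\,(i-1)!\,r!\,(s+c-t-i)}=a_i
\]
to position $(i,t+i)$. The reflection $(i,\ell)\mapsto(c-i,s+c-\ell)$ exchanges
$\pi_{\sigma_j}$ and $\pi_{\sigma_{c+1-j}}$. Hence the summands with $j>c-i$
contribute $a_{c-i}$ to position $(i,s-t+i)$.

The difference of the two sides is thus supported at $(0,0)$ and $(c,s+c)$. It
satisfies \eqref{eq:HK} for $m=0$ and $m=1$, so it is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} A.\ Bigatti, L.\ Robbiano, {\em Borel sets and sectional
matrices}, Ann.\ Comb.\ {\bf 1} (1997), 197--213.

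\bibitem{BS} M.\ Boij, J.\ S\"oderberg, {\em Betti numbers of graded modules and
the multiplicity conjecture in the non-Cohen-Macaulay case}, Algebra Number
Theory {\bf 6} (2012), 437--454.

\bibitem{BH} W.\ Bruns, J.\ Herzog, {\em Cohen-Macaulay rings}, revised edition,
Cambridge University Press, 1998.

\bibitem{CHH} A.\ Conca, J.\ Herzog, T.\ Hibi, {\em Rigid resolutions and big
Betti numbers}, Comment.\ Math.\ Helv.\ {\bf 79} (2004), 826--839.

\bibitem{C} D.\ Cook II, {\em On decomposing Betti tables and $O$-sequences},
arXiv:1407.4085.

\bibitem{ES} D.\ Eisenbud, F.-O.\ Schreyer, {\em Betti numbers of graded modules
and cohomology of vector bundles}, J.\ Amer.\ Math.\ Soc.\ {\bf 22} (2009),
859--888.

\bibitem{EK} S.\ Eliahou, M.\ Kervaire, {\em Minimal resolutions of some
monomial ideals}, J.\ Algebra {\bf 129} (1990), 1--25.

\bibitem{FMS} C.\ Francisco, J.\ Mermin, J.\ Schweig, {\em Boij-S\"oderberg and
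Veronese decompositions}, J.\ Commut.\ Algebra {\bf 9} (2017), 367--386.

\bibitem{GN} Y.\ Gao, S.-C.\ Ng, {\em A hyperplane restriction theorem for
holomorphic mappings and its application for the gap conjecture},
arXiv:2110.07673.

\bibitem{G} M.\ Green, {\em Restrictions of linear series to hyperplanes, and
some results of Macaulay and Gotzmann}, in: Algebraic curves and projective
geometry (Trento, 1988), Lecture Notes in Math.\ {\bf 1389}, Springer, 1989,
76--86.

\bibitem{HSV} J.\ Herzog, L.\ Sharifan, M.\ Varbaro, {\em An intriguing ring
structure on the set of $d$-forms}, arXiv:1308.6237.

\bibitem{HT} J.\ Herzog, Y.\ Takayama, {\em Resolutions by mapping cones},
Homology Homotopy Appl.\ {\bf 4} (2002), 277--294.

\bibitem{M} S.\ Murai, {\em Hilbert functions of $d$-regular ideals},
J.\ Algebra {\bf 317} (2007), 658--690.

\bibitem{NR} U.\ Nagel, V.\ Reiner, {\em Betti numbers of monomial ideals and
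shifted skew shapes}, Electron.\ J.\ Combin.\ {\bf 16} (2) (2009), Research
Paper 3.

\bibitem{NS} U.\ Nagel, S.\ Sturgeon, {\em Combinatorial interpretations of some
Boij-S\"oderberg decompositions}, arXiv:1203.6515. Theorem numbers refer to the
2012 preprint.

\end{thebibliography}
\end{document}
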